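\documentclass[a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\DL}{\Delta_{\bL}}
\newcommand{\Lich}{\mathrm{Lich}}
\newcommand{\scal}{\mathrm{Scal}}
\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}

\title[Sharp uniqueness for the conformal method]{When Are the Holst--Nagy--Tsogtgerel--Maxwell Solutions to the Einstein Conformal Constraint Equations Unique?}
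\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a metric of positive Yamabe invariant and a small TT-tensor $\sigma$, the conformal constraint equations have a solution of small volume. It is known to be unique when $\sigma$ is also assumed not to concentrate. We determine when this assumption can be dropped. For mean curvatures in $W^{1,q}$, smallness of $\sigma$ in $L^s$ suffices if and only if $\frac1s+\frac{n-1}{q}\le\frac1n$. For the other exponents with $s\ge n$, we find the optimal power law for the admissible concentration. Uniqueness holds under any volume bound below the volumes of the solutions with $\sigma\equiv0$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Vacuum initial data in general relativity consist of a manifold $M$ of dimension $n\ge3$, a metric $\widehat g$ and a symmetric 2-tensor $\widehat K$ satisfying the constraint equations
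\[
\widehat{\scal}+(\tr_{\widehat g}\widehat K)^2-|\widehat K|_{\widehat g}^2=0,
\qquad
\divg_{\widehat g}\widehat K-d(\tr_{\widehat g}\widehat K)=0 .
\]
See \cite{Carlotto} for a survey. The conformal method produces such data from seed data, which we take as follows:
\begin{itemize}
\item A closed connected manifold $M$ with a metric $g\in W^{2,p}$, $n/2<p<\infty$, of volume $1$, with positive Yamabe invariant and no non-zero conformal Killing field,
\item A function $\tau\in L^\infty$ with $d\tau\in L^q$, where $n\le q\le\infty$,
\item A trace-free, divergence-free symmetric 2-tensor (a TT-tensor) $\sigma\in L^{2p}$.
\end{itemize}
The unknowns are a positive function $\phi\in W^{2,p}$ and a vector field $W\in W^{2,\min\{p,q\}}$. Set
\[
N=\frac{2n}{n-2},\qquad \kappa=\frac{n-1}{n},\qquad a=\frac{4(n-1)}{n-2},\qquad L=-a\Delta+\scal .
\]
Let $\bL W_{ij}=\nabla_iW_j+\nabla_jW_i-\frac2n\nabla^kW_k\,g_{ij}$ and $\DL=\divg\bL$. The pair $\widehat g=\phi^{N-2}g$, $\widehat K=\frac\tau n\widehat g+\phi^{-2}(\sigma+\bL W)$ satisfies the constraints exactly when
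\begin{subequations}\label{system}
\begin{align}
L\phi+\kappa\tau^2\phi^{N-1}&=|\sigma+\bL W|^2\phi^{-N-1},\label{eqLich}\\
\DL W&=\kappa\,\phi^Nd\tau.\label{eqVector}
\end{align}
\end{subequations}
The \emph{volume} of a solution is $\int_M\phi^Nd\mu^g$. We write $\|\cdot\|_t$ for the norm of $L^t(M)$.

Isenberg \cite{Isenberg} settled the case of constant $\tau$, and nearly constant $\tau$ is treated for instance in \cite{ACI}. For arbitrary $\tau$, Holst, Nagy and Tsogtgerel \cite{HNT} and Maxwell \cite{Maxwell} obtained a solution when $\sigma\not\equiv0$ is small. Nguyen \cite{Nguyen} showed that smallness in $L^2$ is enough. He also showed \cite{Nguyen2} that the system can have several solutions, and that it can have solutions with $\sigma\equiv0$.

Gicquaud \cite{G} recovered uniqueness by bounding the volume. Let $\mu_L,\mu_V>0$ be the constants, depending only on $g$, recalled in Section~\ref{secSol}, and define $V_0\in(0,\infty]$ by
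\[
\frac{2\kappa^2}{\mu_V}\|d\tau\|_n^2\,V_0^{2/n}=\mu_L .
\]
Theorem 1.2 of \cite{G} states that, for $q>n$, $q\ge p$, $V<V_0$ and $\theta>0$, there is exactly one solution of volume at most $V$ if $\sigma\not\equiv0$ is small in $L^{2p}$ and $|\sigma|\ge\theta\|\sigma\|_{2p}$ almost everywhere. It is suggested there that the last hypothesis is only technical. Coudray and Gicquaud \cite[Theorem 1]{CG} weakened it to $\|\sigma\|_{2p}\le\omega_0\|\sigma\|_2$, allowed $q=n$, and obtained the solution by iteration. To our knowledge this is the best result available. In both theorems the required smallness depends on $\theta$ or $\omega_0$, so neither covers a full neighbourhood of $\sigma=0$.

We show that such a hypothesis can be removed for some exponents and cannot be removed for the others. For $2<s\le\infty$, set
\begin{equation}\label{eqExponents}
\beta=\frac1s+\frac{n-1}{q}-\frac1n,\qquad
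\gamma=\frac{\max\{\beta,0\}}{\frac12-\frac1s},\qquad
\omega(\sigma)=\frac{\|\sigma\|_s}{\|\sigma\|_2}\ge1 .
\end{equation}
Let $V_*$ be the infimum of the volumes of the solutions to \eqref{system} with $\sigma\equiv0$, with $V_*=\infty$ if there is none. Lemma~\ref{lmApriori} shows that $V_*\ge V_0$.

\begin{theorem}\label{thmA}
Let $n\le s\le2p$. If $p,q>n$, the value $s=\infty$ is also allowed. For every $V\in(0,V_*)$ there is a constant $c_0=c_0(g,\tau,p,q,s,V)>0$ such that, if $\sigma\not\equiv0$ and
\begin{equation}\label{eqSmall}
\|\sigma\|_s\,\omega(\sigma)^\gamma\le c_0,
\end{equation}
then \eqref{system} has exactly one solution of volume at most $V$. If $s>n$, solving \eqref{eqVector} and \eqref{eqLich} alternately, starting from $\phi=0$, gives conformal factors that converge to that of this solution uniformly and at a geometric rate.
\end{theorem}

With $s=2p$ this contains the existence and uniqueness statements of \cite[Theorem 1.2]{G} and \cite[Theorem 1]{CG}, whose hypotheses bound $\omega(\sigma)$. When $\beta\le0$, condition \eqref{eqSmall} is just $\|\sigma\|_s\le c_0$. For example, if $\tau$ is Lipschitz, smallness of $\sigma$ in $L^n$ is enough.

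The second result shows that $\gamma$ is optimal. Let $\cT_q$ be the completion of $C^\infty(M)$ for the norm $\|\tau\|_\infty+\|d\tau\|_q$. Thus $\cT_q=W^{1,q}$ for $n<q<\infty$, and $\cT_\infty=C^1$.

\begin{theorem}\label{thmB}
Assume that $g$ is smooth, $n\le q\le\infty$, $2<s\le\infty$ and $\beta>0$. For every $\tau$ in a dense $G_\delta$ subset of $\cT_q$, there are smooth TT-tensors $\sigma_k\not\equiv0$, $k\ge1$, such that
\[
\|\sigma_k\|_s\,\omega(\sigma_k)^{\gamma'}\longrightarrow0\qquad\text{for every }\gamma'\in[0,\gamma),
\]
and such that \eqref{system} with $\sigma=\sigma_k$ has at least two solutions of volume less than $1/k$.
\end{theorem}

Unlike a second solution of large volume, these solutions cannot be excluded by lowering the volume bound. Combining the two theorems gives the following.

\begin{corollary}\label{corC}
Let $g$ be smooth, $n\le q\le\infty$ and $2\le s\le\infty$. The following are equivalent:
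\begin{enumerate}
\item For every $\tau\in\cT_q$ there are $V,c_0>0$ such that, for every bounded TT-tensor with $0<\|\sigma\|_s\le c_0$, the system has exactly one solution of volume at most $V$.
\item $\dfrac1s+\dfrac{n-1}{q}\le\dfrac1n$.
\end{enumerate}
\end{corollary}

Indeed, (2) forces $s\ge n$ and $q>n$, so Theorem~\ref{thmA} applies. If (2) fails, Theorem~\ref{thmB} applies; for $s=2$, use it with $s=5/2$. In dimension three, for instance, uniqueness holds for all uniformly small $\sigma$ when $\tau\in W^{1,6}$, and fails for generic $\tau\in W^{1,q}$ when $3<q<6$. Hence the hypothesis on the shape of $\sigma$ cannot simply be deleted from \cite{G} or \cite{CG}.

The proof in \cite{CG} uses a lower bound for $\phi$ on all of $M$, which degenerates when $\sigma$ concentrates. We instead compare $\phi$ with its infimum on each ball, and use $\phi$ as a weight in the vector equation. For Theorem~\ref{thmB} we construct a concentrating solution of Leray--Schauder index $-1$, while the small solutions have total degree $1$.

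Section~\ref{secSol} contains a priori estimates and the degree computation. Theorem~\ref{thmA} is proved in Section~\ref{secUniq} and Theorem~\ref{thmB} in Section~\ref{secNon}.

\section{Solutions to the conformal constraint equations}\label{secSol}

We write $X\lesssim Y$ if $X\le CY$ with $C$ independent of $\sigma$ and of the solutions considered, and $X\approx Y$ if also $Y\lesssim X$. We use three known facts.

\smallskip
\noindent\textbf{(F1)} The quadratic form of $L$ is coercive on $W^{1,2}$. For each constant $\lambda\ge0$, the operator $L+\lambda:W^{2,p}\to L^p$ is invertible and its Green function is bounded above and below by positive multiples of $d(x,y)^{2-n}$; see \cite[Section 2]{CG} and \cite{ACR}. In particular $L^{-1}$ preserves positivity, maps $L^{n/2}$ to $L^t$ for all $t<\infty$, and maps $L^{t/2}$ to $L^\infty$ for $t>n$.

\smallskip
\noindent\textbf{(F2)} For $1<b\le p$, the operator $\DL:W^{2,b}\to L^b$ is invertible \cite[Proposition 2.4]{G}. Set $\cS=\bL\DL^{-1}$. By the Sobolev embedding, $\cS:L^b\to L^t$ is bounded if $2\le t\le2p$ and $\frac1b=\frac1t+\frac1n$, and $\cS:L^b\to L^{2p}$ is compact if $b$ is close to $n$. If $p>n$, then $\cS:L^b\to C^0$ is compact for $b>n$. With $\mu_V=\inf\frac12\|\bL X\|_2^2/\|X\|_N^2>0$, testing $\DL W=f$ against $W$ gives
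\begin{equation}\label{eqMuV}
\|\cS f\|_2^2\le\frac{2}{\mu_V}\|f\|_{2n/(n+2)}^2 .
\end{equation}

\noindent\textbf{(F3)} For a function or tensor field $A\in L^{2p}$, $A\not\equiv0$, the equation
\[
L\phi+\kappa\tau^2\phi^{N-1}=|A|^2\phi^{-N-1}
\]
has a unique positive solution $\phi=\Lich(A)\in W^{2,p}$. For some $\mu_L=\mu_L(g)>0$ it satisfies
\begin{equation}\label{eqMuL}
\mu_L\|\phi^N\|_{N/2+1}^{2\kappa}\le\|A\|_2^2 .
\end{equation}
See \cite[Propositions 2.1 and 2.3, Lemma 2.2]{G}. For $A\equiv0$ there is no positive solution, and we set $\Lich(0)=0$.

\smallskip
Our first lemma is a barrier argument. Pointwise bounds of this kind are classical for sublinear equations \cite{BK}.

\begin{lemma}\label{lmBarrier}
Let $k>0$, $w\in W^{2,p}$ and $0\le f\in L^p$. If $w^kLw\le f$ almost everywhere on $\{w>0\}$, then $w_+^{k+1}\le C(g,k)\,L^{-1}f$.
\end{lemma}

\begin{proof}
Let $v$ be the multiple of $L^{-1}1$ with $\min v=1$. For $c>0$, set $z=w-cv-c^{-k}L^{-1}f$. On $\{z>0\}$ we have $w>c$, hence $Lz\le0$. Testing against $z_+$ gives $z_+=0$. Thus $w\le c\max v+c^{-k}L^{-1}f$ for every $c>0$, and we optimize in $c$ at each point.
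\end{proof}

The next lemma refines \cite[Proposition 3.5]{G}. The point of \eqref{eqLip} is that it is linear in $A_1-A_2$ and needs no lower bound on $|A_i|$.

\begin{lemma}\label{lmDiff}
Let $A_1,A_2\in L^{2p}$, $\phi_i=\Lich(A_i)$ and $\Phi=\max\{\phi_1,\phi_2\}$. Then
\begin{align}
\|\phi_1-\phi_2\|_t&\lesssim\|A_1-A_2\|_n^{2/(N+2)}&&\text{for each }t<\infty,\label{eqLt}\\
\|\phi_1-\phi_2\|_\infty&\lesssim\|A_1-A_2\|_t^{2/(N+2)}&&\text{for each }t>n,\label{eqLinfty}\\
\|\phi_1-\phi_2\|_\infty&\lesssim\|\Phi^{-N/2}(A_1-A_2)\|_{2p}&&\text{if }\Phi\not\equiv0.\label{eqLip}
\end{align}
The constants do not depend on $\tau$.
\end{lemma}

\begin{proof}
Let $w=\phi_1-\phi_2$. On $\{w>0\}$ the terms containing $\tau$ have the favourable sign, so the Cauchy--Schwarz inequality gives
\[
Lw\le\frac{|A_1|^2}{\phi_1^{N+1}}-\frac{|A_2|^2}{\phi_2^{N+1}}\le\frac{|A_1-A_2|^2}{\phi_1^{N+1}-\phi_2^{N+1}} .
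\]
If $A_2\equiv0$, the term in $A_2$ is omitted. The last denominator is at least $\Phi^Nw\ge w^{N+1}$. Apply Lemma~\ref{lmBarrier} with $k=N+1$ and with $k=1$, and exchange the indices. We get
\[
|w|^{N+2}\lesssim L^{-1}|A_1-A_2|^2,\qquad |w|^2\lesssim L^{-1}\big(\Phi^{-N}|A_1-A_2|^2\big).
\]
The lemma follows from (F1).
\end{proof}

From now on $A=\sigma+\bL W$. Since $\sigma$ and $\bL W$ are $L^2$-orthogonal, $\|A\|_2^2=\|\sigma\|_2^2+\|\bL W\|_2^2$. In the rest of this section and in the next, $s$ is as in Theorem~\ref{thmA}. Estimate \eqref{eqGap} below comes from \cite[Lemma 3.2]{G}.

\begin{lemma}\label{lmApriori}
Let $0<V<\infty$ and $\lambda\in[0,1]$. Let $(\phi,W)$ be a solution of volume at most $V$ to \eqref{system}, with $d\tau$ replaced by $\lambda\,d\tau$ in \eqref{eqVector}. Then, uniformly in $\lambda$,
\begin{gather}
\big(1-(V/V_0)^{2/n}\big)\|A\|_2^2\le\|\sigma\|_2^2,\label{eqGap}\\
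\|A\|_2\lesssim1+\|\sigma\|_2,\qquad
\|A\|_n\lesssim\|\sigma\|_n+\|A\|_2^3,\qquad
\|\bL W\|_{2p}+\|\bL W\|_s\lesssim\|A\|_n^{1/\kappa}.\label{eqBoot}
\end{gather}
In particular $V_*\ge V_0$.
\end{lemma}

\begin{proof}
By interpolation and \eqref{eqMuL},
\begin{equation}\label{eqInterp}
\|\phi^N\|_2\le V^{1/n}\|\phi^N\|_{N/2+1}^\kappa\le V^{1/n}\mu_L^{-1/2}\|A\|_2 .
\end{equation}
With \eqref{eqMuV} and H\"older's inequality, this gives $\|\bL W\|_2^2\le(V/V_0)^{2/n}\|A\|_2^2$, which is \eqref{eqGap}. If $\sigma\equiv0$ and $V<V_0$, it forces $A\equiv0$, which is impossible. So $V_*\ge V_0$.

Write $d\tau=f_1+f_2$ with $\|f_1\|_n$ small and $f_2$ bounded. We have $\|\phi^N\|_{2n/(n+2)}\le V^{2/n}\|\phi^N\|_2^{1-2/n}$. Hence \eqref{eqMuV} and \eqref{eqInterp} give
\[
\|\bL W\|_2\le\tfrac12\|A\|_2+C\|A\|_2^{1-2/n},
\]
and the first estimate in \eqref{eqBoot} follows.

By \eqref{eqLt}, $\|\phi^N\|_t\lesssim\|A\|_n^{1/\kappa}$ for each finite $t$. By \eqref{eqMuL}, $\|\phi^N\|_2\lesssim\|A\|_2^{1/\kappa}$. Using (F2) and interpolating,
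\[
\|\bL W\|_n\lesssim\|\phi^N\|_n
\le\|\phi^N\|_2^{\frac3{2n}}\|\phi^N\|_{4n-6}^{1-\frac3{2n}}
\lesssim\|A\|_2^{\frac3{2n-2}}\|A\|_n^{\frac{2n-3}{2n-2}} .
\]
Young's inequality gives the second estimate. Finally, $\|\phi^Nd\tau\|_b\lesssim\|A\|_n^{1/\kappa}$ for each $b<q$, and (F2) gives the third.
\end{proof}

Define $T:C^0(M)\to C^0(M)$ by
\[
T(u)=\Lich\big(\sigma+\kappa\,\cS(|u|^Nd\tau)\big).
\]
By (F2) and \eqref{eqLinfty}, $T$ is continuous and compact. If $\sigma\not\equiv0$, its fixed points are the conformal factors of the solutions to \eqref{system}. We count them with the Leray--Schauder degree \cite{Deimling}. A different use of degree theory for this system is made in \cite{Anderson}.

\begin{proposition}\label{propDegree}
There is $c_g>0$, depending only on $g$, with the following property. If $0<V\le V_0/2$ is finite and $0<\|\sigma\|_2\le c_gV^\kappa$, then for all large $R$ the map $I-T$ has degree $1$ on
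\[
\mathcal O_{V,R}=\big\{u\in C^0(M):\ \|u\|_N^N<V,\ \|u\|_\infty<R\big\}.
\]
\end{proposition}

\begin{proof}
Choose $c_g$ with $c_g^2<\mu_L(1-2^{-2/n})$, and let $T_\lambda$ be the map obtained by replacing $d\tau$ with $\lambda\,d\tau$. By \eqref{eqMuL} and \eqref{eqGap}, a fixed point of $T_\lambda$ of volume at most $V$ has volume less than $V$. By \eqref{eqBoot} and \eqref{eqLinfty}, it is bounded in $C^0$ independently of $\lambda$. So the degree is independent of $\lambda$ for large $R$. The map $T_0$ is constant, and its value $\Lich(\sigma)$ lies in $\mathcal O_{V,R}$ by \eqref{eqMuL}.
\end{proof}

\begin{proposition}\label{propSmall}
Let $V<V_*$. If $\|\sigma\|_s$ is small enough, every solution of volume at most $V$ satisfies $\|A\|_s\lesssim\|\sigma\|_s$.
\end{proposition}

\begin{proof}
We first show that the volume is at most $V_0/2$. Otherwise there are $\sigma_k\to0$ in $L^n$ and solutions $(\phi_k,W_k)$ with volumes in $[V_0/2,V]$. By \eqref{eqBoot} and \eqref{eqLt}, $\phi_k$ is bounded in every $L^t$, $t<\infty$. By (F2), a subsequence of $\bL W_k$ converges in $L^{2p}$ to some $B$. Then $\sigma_k+\bL W_k\to B$ in $L^n$, so \eqref{eqLt} shows that $\phi_k\to\phi=\Lich(B)$ in every $L^t$, $t<\infty$. Consequently $B=\kappa\cS(\phi^Nd\tau)$ and $V_0/2\le\|\phi\|_N^N\le V$. This is a solution with $\sigma\equiv0$ and volume less than $V_*$, a contradiction.

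Now \eqref{eqGap} gives $\|A\|_2\lesssim\|\sigma\|_2$. For $\|\sigma\|_s\le1$, the estimates \eqref{eqBoot} then give $\|A\|_n\lesssim\|\sigma\|_n$ and $\|A\|_s\lesssim\|\sigma\|_s$.
\end{proof}

\section{Uniqueness of the solution under a volume bound}\label{secUniq}

In this section $B$ is a ball of radius $r\le r_M:=4\diam M$, and the constants do not depend on $B$. A prime denotes the conjugate exponent. We fix
\[
\vartheta=\frac12\Big(1-\frac nq\Big)\ \text{ if }q>n,\qquad \vartheta=\frac{n}{4p}\ \text{ if }q=n .
\]

The main step is a reverse H\"older inequality for $\phi$. Bounding $\phi$ from below by a Green function is an idea of Maxwell \cite{Maxwell}. Splitting a potential at a well-chosen scale goes back to Hedberg \cite{Hedberg} and Adams \cite{Adams}.

\begin{proposition}\label{propReverse}
Let $A\in L^{2p}$, $A\not\equiv0$, with $\|A\|_s$ small enough. Set $\phi=\Lich(A)$ and $\eta=\big(\|A\|_s\,\omega(A)^\gamma\big)^{1/(n-1)}$. Then, for every ball $B$,
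\[
\|\phi^{N-1}\|_{L^{q'}(B)}\lesssim\eta\,r^{n-\frac nq-\vartheta}\big(\inf_B\phi\big)^{N/2}.
\]
\end{proposition}

\begin{proof}
Set
\[
K=\|A\|_s^{\frac2{N+2}},\qquad \alpha=\frac{2}{N+2}\Big(1-\frac ns\Big)\ge0,\qquad \nu=|A|^2\phi^{-N-1}d\mu^g .
\]

\emph{Step 1: $\phi$ is comparable to the potential of $\nu$.} We have $L\phi+P\phi=\nu$ with $P=\kappa\tau^2\phi^{N-2}\ge0$, and $\|P\|_p$ is small by \eqref{eqLt}. One of $d(x,z)$, $d(z,y)$ is at least $d(x,y)/2$, and $p>n/2$. Hence
\[
\int_Md(x,z)^{2-n}P(z)\,d(z,y)^{2-n}d\mu^g(z)\lesssim\|P\|_p\,d(x,y)^{2-n}.
\]
It follows that $L^{-1}\nu\ge\phi\ge L^{-1}\nu-L^{-1}(PL^{-1}\nu)\ge\frac12L^{-1}\nu$, so
\begin{equation}\label{eqPotential}
\phi(x)\approx\int_Md(x,y)^{2-n}d\nu(y).
\end{equation}
For a ball $B_\varrho$ of any radius $\varrho$, this and H\"older's inequality give respectively
\[
\nu(B_\varrho)\lesssim\varrho^{n-2}\inf_{B_\varrho}\phi,\qquad
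\nu(B_\varrho)\lesssim\|A\|_s^2\,\varrho^{n-2n/s}\big(\inf_{B_\varrho}\phi\big)^{-N-1}.
\]
Eliminating the infimum, we obtain
\begin{equation}\label{eqMorrey}
\nu(B_\varrho)\lesssim K\varrho^{n-2+\alpha}.
\end{equation}

\emph{Step 2: local $L^b$ bounds.} Let $m=\inf_B\phi$, and define a length $\ell$ by
\[
r^{n-2}m=K\ell^{n-2+\alpha}.
\]
By \eqref{eqLt},
\begin{equation}\label{eqInf}
m\lesssim Kr^{-n/t}\qquad\text{for each }t<\infty,
\end{equation}
and therefore $\ell\lesssim1$. Let $2B$ be the concentric ball of radius $2r$, and set $h_\varrho(x)=\nu(2B\cap B(x,\varrho))$. The contribution of $M\setminus2B$ to \eqref{eqPotential} takes comparable values at all points of $B$. Thus
\[
\phi(x)\lesssim m+\int_0^\infty\varrho^{2-n}h_\varrho(x)\frac{d\varrho}{\varrho}\qquad\text{for }x\in B .
\]
Since $\nu(2B)\lesssim r^{n-2}m$, Fubini's theorem and \eqref{eqMorrey} give
\[
\|h_\varrho\|_1\lesssim K\varrho^n\ell^{n-2+\alpha},\qquad
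\|h_\varrho\|_\infty\lesssim K\min\{\varrho,\ell\}^{n-2+\alpha}.
\]
Let $N/2<b<\infty$. Interpolation yields
\[
\varrho^{2-n}\|h_\varrho\|_b\lesssim K\ell^{\alpha+n/b}
\begin{cases}(\varrho/\ell)^{2/b+\alpha(1-1/b)}&\text{if }\varrho\le\ell,\\
(\varrho/\ell)^{2-n+n/b}&\text{if }\varrho\ge\ell.\end{cases}
\]
The first exponent is positive and the second is negative. Integrating in $\varrho$, we find
\begin{equation}\label{eqLocal}
\|\phi\|_{L^b(B)}\lesssim mr^{n/b}+K\ell^{\alpha+n/b}.
\end{equation}

\emph{Step 3: a lower bound for $\ell$.} Let $\ell_M$ be the value of $\ell$ for $r=r_M$, that is, for $B=M$. Then $\nu(M)\lesssim K\ell_M^{n-2+\alpha}$. Since $\ell_M\lesssim1$ and $n/b<n-2$, \eqref{eqLocal} gives $\|\phi\|_b\lesssim K\ell_M^{\alpha+n/b}$. Take $b=(N+1)/(1-2/s)$. By the Cauchy--Schwarz and H\"older inequalities,
\[
\|A\|_2^4\le\nu(M)\int_M|A|^2\phi^{N+1}d\mu^g\le\nu(M)\|A\|_s^2\|\phi\|_b^{N+1}\lesssim\|A\|_s^4\,\ell_M^{4n(\frac12-\frac1s)} .
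\]
For a general ball we have $m\ge\inf_M\phi$. Hence
\begin{equation}\label{eqEll}
\ell\gtrsim r\,\ell_M,\qquad \ell_M^{-n(\frac12-\frac1s)}\lesssim\omega(A).
\end{equation}

\emph{Step 4: conclusion.} Take $b=(N-1)q'$ in \eqref{eqLocal}. We use the identities
\[
r^nm^{N/2}=K^{N/2}\ell^{n+\alpha N/2},\qquad
\alpha\Big(\frac N2-1\Big)-\frac nq=-\frac{n\beta}{n-1},\qquad
K^{N/2-1}=\|A\|_s^{\frac1{n-1}} .
\]
They give
\[
\|\phi^{N-1}\|_{L^{q'}(B)}\lesssim r^{n-\frac nq}m^{N/2}\Big(m^{N/2-1}+\|A\|_s^{\frac1{n-1}}\,r^{\frac nq}\,\ell^{-\frac{n\beta}{n-1}}\Big).
\]
By \eqref{eqInf}, $m^{N/2-1}\lesssim\eta\,r^{-\vartheta}$. If $\beta\le0$, then $r^{n/q}\ell^{-n\beta/(n-1)}\lesssim1$. If $\beta>0$, then $\beta\le(n-1)/q$ because $s\ge n$, and \eqref{eqEll} gives $r^{n/q}\ell^{-n\beta/(n-1)}\lesssim\omega(A)^{\gamma/(n-1)}$. This proves the proposition.
\end{proof}

Next we prove a weighted estimate for the vector equation. For smooth $g$ one could use pointwise bounds on the kernel of $\cS$. For $g\in W^{2,p}$ we use an averaged version of these bounds.

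\begin{proposition}\label{propWeighted}
Let $\Phi$ be a positive continuous function, $f\in L^n$ a one-form and $H>0$. Assume that, for every ball $B$,
\[
\|f\|_{L^1(B)}\le H\,r^{n-\frac nq-\vartheta}\,\|d\tau\|_{L^q(B)}\big(\inf_B\Phi\big)^{N/2}.
\]
Then $\|\Phi^{-N/2}\cS f\|_{2p}\le CH$, where $C$ is independent of $\Phi$, $f$ and $H$.
\end{proposition}

\begin{proof}
Let $t=2p$ and $\frac1b=\frac1t+\frac1n$. We first show that, if $f_0\in L^n$ vanishes on $B(x,2r)$, then
\begin{equation}\label{eqOff}
\|\cS f_0\|_{L^t(B(x,r))}\lesssim r^{1-n+n/t}\|f_0\|_1 .
\end{equation}
Let $F$ be a smooth symmetric 2-tensor supported in $B(x,r)$, with trace-free part $\mathring F$. Set $X=\DL^{-1}\bL^*\mathring F\in W^{2,p}$. Then $\int\langle\cS f_1,F\rangle=\int\langle f_1,X\rangle$ for all $f_1\in L^b$, so (F2) gives $\|X\|_{b'}\lesssim\|F\|_{t'}$. If $y\notin B(x,2r)$, then $\DL X=0$ on $B(y,r)$. The interior $W^{2,p}$ estimate (see e.g.\ \cite{HMT}), rescaled to unit size, gives
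\[
|X(y)|\lesssim r^{-n/b'}\|X\|_{b'} .
\]
The constant is uniform because, for $p>n/2$, the rescaled metrics stay bounded in $W^{2,p}$ and uniformly elliptic. Since $n/b'=n-1-n/t$, estimate \eqref{eqOff} follows by duality.

Let $r_j=2^{-j}\diam M$. Using dyadic cubes in finitely many charts, choose nested Borel partitions $\cQ_j$ of $M$ with $\cQ_0=\{M\}$, such that the cells of $\cQ_j$ have diameter at most $r_j$ and each ball of radius $20r_j$ meets a bounded number of them. For $Q\in\cQ_j$, choose $x_Q\in Q$ and set $Q^*=B(x_Q,4r_j)$. If $\widehat Q\in\cQ_{j-1}$ contains $Q$, then $Q^*\subset\widehat Q^*$. Hence, for every $J$,
\[
\cS f=\sum_{j=1}^JS_j+R_J,\qquad
S_j=\sum_{Q\in\cQ_j}1_Q\,\cS\big(f1_{\widehat Q^*\setminus Q^*}\big),\qquad
R_J=\sum_{Q\in\cQ_J}1_Q\,\cS(f1_{Q^*}).
\]
We have $\|R_J\|_t^t\lesssim\sum_Q\|f\|_{L^b(Q^*)}^t$. This tends to $0$ as $J\to\infty$, because $t>b$ and the balls $Q^*$ have bounded overlap. Next, apply \eqref{eqOff} on $B(x_Q,2r_j)$ and the hypothesis on $\widehat Q^*$. As $Q\subset\widehat Q^*$, we get
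\[
\|\Phi^{-N/2}S_j\|_t\lesssim H\,r_j^{1-\frac nq-\vartheta}\Big(\sum_{Q\in\cQ_j}r_j^n\,\|d\tau\|_{L^q(\widehat Q^*)}^t\Big)^{1/t}.
\]
The last sum is always bounded. If $q=n$ it is $O(r_j^n)$, since $t>n$ and the overlap is bounded. In both cases $\|\Phi^{-N/2}S_j\|_t\lesssim Hr_j^\vartheta$, and we sum over $j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Existence follows from Proposition~\ref{propDegree}, applied with $\min\{V,V_0/2\}$.

Let $(\phi_i,W_i)$, $i=1,2$, be solutions of volume at most $V$, and set $A_i=\sigma+\bL W_i$. By Proposition~\ref{propSmall} and the inequality $\|A_i\|_2\ge\|\sigma\|_2$, we have $\|A_i\|_s\,\omega(A_i)^\gamma\lesssim c_0$. So Proposition~\ref{propReverse} applies to $\phi_1$ and $\phi_2$, with $\eta\lesssim c_0^{1/(n-1)}$. Its conclusion then also holds for $\Phi=\max\{\phi_1,\phi_2\}$.

The one-form $f=(\phi_1^N-\phi_2^N)d\tau$ satisfies $|f|\le N\|\phi_1-\phi_2\|_\infty\Phi^{N-1}|d\tau|$. By H\"older's inequality, it satisfies the hypothesis of Proposition~\ref{propWeighted} with $H\lesssim c_0^{1/(n-1)}\|\phi_1-\phi_2\|_\infty$. Since $A_1-A_2=\kappa\cS f$, estimate \eqref{eqLip} gives
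\[
\|\phi_1-\phi_2\|_\infty\lesssim\|\Phi^{-N/2}\cS f\|_{2p}\lesssim c_0^{1/(n-1)}\|\phi_1-\phi_2\|_\infty .
\]
For small $c_0$ this forces $\phi_1=\phi_2$, and then $W_1=W_2$.

It remains to study the iteration. Let $(\phi,W)$ be the solution, $u\in C^0(M)$ and $e=\|u-\phi\|_\infty$. Write $|u|^N-\phi^N=h_1+h_2$ with $|h_1|\lesssim e\,\phi^{N-1}$ and $|h_2|\lesssim e^N$. Set $\phi'=\Lich(A+\kappa\cS(h_1d\tau))$. The argument above, with the weight $\phi$, gives $\|\phi'-\phi\|_\infty\lesssim c_0^{1/(n-1)}e$. By \eqref{eqLinfty}, $\|T(u)-\phi'\|_\infty\lesssim e^{n/(n-1)}$. Hence there is $e_0>0$ such that, for small $c_0$,
\[
\|T(u)-\phi\|_\infty\le\tfrac12\|u-\phi\|_\infty\qquad\text{whenever }\|u-\phi\|_\infty\le e_0 .
\]
If $s>n$, \eqref{eqLinfty} shows that $\|\phi\|_\infty\le e_0$ for small $c_0$. Thus $\|T^k(0)-\phi\|_\infty\le2^{-k}\|\phi\|_\infty$ for all $k$.
\end{proof}

\section{Non-uniqueness of solutions with small volume}\label{secNon}

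In this section $g$ is smooth and $p>n$ is fixed. For a smooth function $\rho\ge0$, set
\[
T_{\tau,\sigma,\rho}(u)=\Lich\Big(\big(|\sigma+\kappa\cS(|u|^Nd\tau)|^2+\rho\big)^{1/2}\Big).
\]
The case $\rho=0$ is the map $T$. A positive $\rho$ acts as a matter source and gives us the freedom to prescribe a solution. We will then replace it by a rapidly oscillating TT-tensor. That oscillations can imitate matter is a classical idea; see \cite{Burnett}, and \cite{Touati} for the constraint equations. The first two lemmas give the version we need.

\begin{lemma}\label{lmOsc}
For every smooth $\rho>0$ there are smooth TT-tensors $\sigma_j$ such that $\sigma_j\rightharpoonup0$ and $|\sigma_j|^2\rightharpoonup\rho$ weakly-$*$ in $L^\infty$, and $|\sigma_j|\le C\sqrt\rho$ with $C$ independent of $\rho$ and $j$.
\end{lemma}

\begin{proof}
Choose finitely many smooth functions $\chi_i$, each supported in a chart, with $\sum\chi_i^2=1$. Let $u_i$ be a constant multiple of a coordinate of the $i$-th chart. We choose the multiples so that $|du_i|\ne|du_k|$ on the common support of $\chi_i$ and $\chi_k$ when $i\ne k$. Since $n\ge3$, the chart carries a smooth trace-free symmetric tensor $e_i$ with $|e_i|=1$ and $e_i(\nabla u_i,\cdot)=0$. Set
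\[
\widetilde\sigma_j=\sqrt{2\rho}\,\sum_i\chi_i\cos(ju_i)\,e_i .
\]
Then $\divg\widetilde\sigma_j=\sum_i\cos(ju_i)\divg(\sqrt{2\rho}\,\chi_ie_i)$. By the Riemann--Lebesgue lemma, $\widetilde\sigma_j$, $\divg\widetilde\sigma_j$ and $|\widetilde\sigma_j|^2-\rho$ tend weakly-$*$ to $0$. By (F2), $\cS\divg\widetilde\sigma_j\to0$ uniformly. So the tensors $\sigma_j=\widetilde\sigma_j-\cS\divg\widetilde\sigma_j$, for large $j$, have the required properties.
\end{proof}

\begin{lemma}\label{lmStable}
Let $\tau_j\to\tau$ in $\cT_q$, and let $\sigma_j,\sigma$ be TT-tensors. Assume that $\sigma_j\rightharpoonup\sigma$ in $L^{2p}$ and $|\sigma_j|^2\rightharpoonup|\sigma|^2+\rho\not\equiv0$ in $L^p$. Then $T_{\tau_j,\sigma_j,0}\to T_{\tau,\sigma,\rho}$ uniformly on bounded subsets of $C^0(M)$.
\end{lemma}

\begin{proof}
Suppose first that $0\le f_j\rightharpoonup f\not\equiv0$ in $L^p$. Let $\phi_j=\Lich(\sqrt{f_j})$, computed with the mean curvature $\tau_j$. By \eqref{eqLinfty}, $\phi_j$ is bounded. So $(L+\lambda)\phi_j\gtrsim f_j$ for some constant $\lambda$, and (F1) gives $\phi_j\gtrsim\int_M f_j\gtrsim1$ for large $j$. Thus $\phi_j$ is bounded in $W^{2,p}$, and every limit point solves the equation with data $(\tau,f)$. By uniqueness, $\phi_j\to\Lich(\sqrt f)$ uniformly.

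Now let $u_j$ be bounded in $C^0$. Along a subsequence, $\kappa\cS(|u_j|^Nd\tau)$ and $\kappa\cS(|u_j|^Nd\tau_j)$ converge in $L^{2p}$ to the same tensor $B$, which is orthogonal to $\sigma$. The source terms defining $T_{\tau_j,\sigma_j,0}(u_j)$ and $T_{\tau,\sigma,\rho}(u_j)$ both converge weakly to $|\sigma+B|^2+\rho\not\equiv0$. By the first paragraph, the two sequences have the same limit.
\end{proof}

Our solution will be modelled on the function $U=\xi^{-(n-2)/2}$ on $\bR^n$, where $\xi=1+|y|^2$. It satisfies $-\Delta U=n(n-2)U^{N-1}$. Let $\zeta$ be the solution of
\begin{equation}\label{eqZeta}
\Delta\zeta=(N+1)\,n(n-2)\,\xi^{-2}\zeta,\qquad \zeta\to1\ \text{at infinity}.
\end{equation}
It exists and is radial, because the potential is radial, positive and $O(|y|^{-4})$. It is unique by the maximum principle.

The next lemma provides the profile of the mean curvature. Its source term in the vector equation has many vanishing moments, but acquires a non-zero integral when $U$ is perturbed in the direction $\zeta$.

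\begin{lemma}\label{lmTheta}
There are $\theta,\theta'\in C_c^\infty(\bR^n)$ such that, for all $i$ and all multi-indices $\alpha$ with $|\alpha|<n$,
\[
\int U^Ny^\alpha\,\partial_i\theta\,dy=0,\qquad
\int U^{N-1}\zeta\,\partial_i\theta\,dy=\delta_{i1},\qquad
\int U^N\partial_i\theta'\,dy=\delta_{i1}.
\]
\end{lemma}

\begin{proof}
For $\theta'$, take $y_1$ times a suitable non-negative radial function. For $\theta$, it is enough to satisfy the moment conditions and $\int U^{N-1}\zeta\,\partial_1\theta\ne0$. We can then normalize, and take the part that is odd in $y_1$ and even in the other variables.

Suppose this is impossible. By linear algebra, $\partial_1(U^{N-1}\zeta)=\divg(U^NX)$ for some polynomial vector field $X$. Write $\zeta=Uv(\xi)$ and note that $U^N=\xi^{-n}$. Then $y_1\,\xi^{n+1}(\xi^{-n}v)'$ is a polynomial in $y$. Restricting to the $y_1$-axis shows that $\xi^{n+1}(\xi^{-n}v)'$ is a polynomial in $\xi$. So $v$ is a polynomial plus a multiple of $\xi^n\log\xi$. As $v=O(\xi^{(n-2)/2})$, it is a non-zero polynomial.

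In terms of $v$, equation \eqref{eqZeta} reads $\mathcal Dv=n(n-1)v$, where
\begin{gather*}
\mathcal Dv=\xi^2(\xi-1)v''+\tfrac n2\,\xi^2v'-(n-2)\,\xi(\xi-1)v',\\
\mathcal D\xi^k=k\big(k+1-\tfrac n2\big)\xi^{k+1}+k(n-1-k)\,\xi^k .
\end{gather*}
If $\xi^k$ is the lowest power occurring in $v$, we get $k(n-1-k)=n(n-1)$. This is impossible, since the left side is at most $(n-1)^2/4$.
\end{proof}

Let $\tau_0$ be a smooth function that is constant near a point $x_0$. Choose coordinates $x$ centred at $x_0$ with $g_{ij}(0)=\delta_{ij}$ and $d\mu^g=dx$. Set
\[
r_\epsilon=\big(\epsilon^2+d(\cdot,x_0)^2\big)^{1/2},\qquad
\theta_\epsilon=\Lambda\theta+\lambda\epsilon^{n-2}\theta' .
\]

\begin{proposition}\label{propModel}
There are $\lambda,\Lambda>0$ such that the following holds for all small $\epsilon>0$ and all $h\in(0,\epsilon^{3/2}]$. Let
\[
\tau=h\tau_0+\epsilon^3\theta_\epsilon(x/\epsilon).
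\]
Then there are smooth functions $\psi\approx r_\epsilon^{2-n}$ and $\rho\approx\epsilon^2r_\epsilon^{-4n}+r_\epsilon^{2-3n}$ such that $\psi$ is an isolated fixed point of $T_{\tau,0,\rho}$ of index $-1$. The implicit constants do not depend on $\epsilon$ or $h$.
\end{proposition}

The proof is divided into four claims. Fix a Euclidean ball $B_R$ containing the supports of $\theta$ and $\theta'$. All limits are taken along arbitrary sequences $\epsilon\to0$ with $h\le\epsilon^{3/2}$. Set $U_\epsilon(x)=\epsilon^{2-n}U(x/\epsilon)$ and
\[
\nu_\epsilon=an(n-2)\,\chi_0\,\epsilon^2\big(\epsilon^2+|x|^2\big)^{-\frac{n+2}2},
\]
where $\chi_0\ge0$ is a fixed cut-off function supported in the chart and equal to $1$ near $x_0$.

\begin{claim}\label{cl1}
There is a smooth function $\psi\approx r_\epsilon^{2-n}$, independent of $\lambda$, $\Lambda$ and $h$, such that $\psi=U_\epsilon$ on $\{|x|\le R\epsilon\}$ and $L\psi=1+(1+o(1))\nu_\epsilon$, where $o(1)$ is uniform on $M$. Away from $x_0$, $\psi$ converges pointwise to a function $\psi_0\gtrsim1$.
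\end{claim}

\begin{proof}
Let $\psi'=L^{-1}(1+\nu_\epsilon)$. By (F1), $\psi'\approx r_\epsilon^{2-n}$. Away from $x_0$, $\psi'$ converges to $L^{-1}1$ plus a positive multiple of the Green function with pole $x_0$. By Schauder estimates, the functions $\epsilon^{n-2}\psi'(\epsilon y)$ are precompact in $C^2_{\rm loc}(\bR^n)$. Any limit decays at infinity and has the same Laplacian as $U$, so it equals $U$. Set $\psi=\psi'+\chi_1(x/\epsilon)(U_\epsilon-\psi')$, where $\chi_1$ is a cut-off function equal to $1$ on $B_R$. This changes $L\psi'$ by $o(\epsilon^{-n})$, on a set where $\nu_\epsilon\approx\epsilon^{-n}$.
\end{proof}

The operator $\cS$ is pseudodifferential of order $-1$. For one-forms supported in the chart, we can therefore write $\cS f=\sum_i\int E^i(\cdot,x')f_i(x')\,dx'$, with
\[
|\partial_{x'}^\alpha E^i(x,x')|\lesssim d(x,x')^{1-n-|\alpha|};
\]
see \cite[Chapter VI]{Stein}. Put $E^i_0=E^i(\cdot,x_0)$. This tensor is not identically zero, since its divergence is a Dirac mass.

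For a bounded one-form $F$ supported in $B_R$, set $[F]_\epsilon=\epsilon^{-n}\sum_iF_i(x/\epsilon)\,dx^i$. If $\int F_i\,y^\alpha dy=0$ for all $i$ and all $|\alpha|<j$, then
\begin{equation}\label{eqMultipole}
\big|\cS[F]_\epsilon\big|\lesssim\|F\|_\infty\,\epsilon^jr_\epsilon^{1-n-j}.
\end{equation}
This follows by direct integration where $d(\cdot,x_0)\lesssim\epsilon$, and by Taylor's formula in $x'$ elsewhere. Moreover, for fixed $F$, $\cS[F]_\epsilon\to\sum_i(\int F_i)E^i_0$ away from $x_0$.

\begin{claim}\label{cl2}
Let $\lambda>0$ be small enough, independently of $\Lambda$. Set
\[
A_0=\kappa\cS(\psi^Nd\tau),\qquad
\rho=\psi^{N+1}\big(L\psi+\kappa\tau^2\psi^{N-1}\big)-|A_0|^2 .
\]
For small $\epsilon$ we have $\rho\approx\epsilon^2r_\epsilon^{-4n}+r_\epsilon^{2-3n}$, so $\psi$ is a fixed point of $T_{\tau,0,\rho}$. Moreover $\psi^{-N-1}|A_0|\lesssim r_\epsilon^{n+1}$, and $A_0\to\kappa\lambda E^1_0$ away from $x_0$.
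\end{claim}

\begin{proof}
We have
\[
\psi^Nd\tau=\Lambda\epsilon^{2-n}[U^Nd\theta]_\epsilon+\lambda[U^Nd\theta']_\epsilon+h\psi^Nd\tau_0,
\]
and $\psi$ is uniformly bounded on the support of $d\tau_0$. Lemma~\ref{lmTheta} and \eqref{eqMultipole}, with $j=n$ and $j=0$, give
\[
|A_0|\le C\big(\Lambda\epsilon^2r_\epsilon^{1-2n}+\lambda r_\epsilon^{1-n}+h\big),
\]
with $C$ independent of $\lambda$ and $\Lambda$. They also give the limit of $A_0$. By Claim~\ref{cl1},
\[
\psi^{N+1}\approx r_\epsilon^{2-3n},\qquad \psi^{N+1}L\psi\approx\epsilon^2r_\epsilon^{-4n}+r_\epsilon^{2-3n}.
\]
The bound on $\psi^{-N-1}|A_0|$ follows, as $\epsilon\le r_\epsilon$. If we choose first $\lambda$ and then $\epsilon$ small, we get $|A_0|^2\le\frac12\psi^{N+1}L\psi$. Finally, $\tau^2\psi^{2N}\lesssim\epsilon^3r_\epsilon^{-4n}$.
\end{proof}

We fix such a $\lambda$. By the implicit function theorem, $T_{\tau,0,\rho}$ is differentiable at $\psi$, with derivative
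\begin{gather*}
T'w=2N\kappa\,(L+P)^{-1}\Big(\psi^{-N-1}\big\langle A_0,\cS(\psi^{N-1}w\,d\tau)\big\rangle\Big),\\
P=(N+1)\frac{L\psi}{\psi}+2N\kappa\tau^2\psi^{N-2}.
\end{gather*}
Since $P\ge0$, we have $|(L+P)^{-1}F|\le L^{-1}|F|\lesssim\|F\|_\infty$ for every bounded function $F$. Fix $\chi_2\in C_c^\infty(B_R)$ with integral $1$, and define
\begin{gather*}
J_i(w)=\int U^{N-1}(y)\,w(\epsilon y)\,\partial_i\theta_\epsilon(y)\,dy,\\
F_i=2N\kappa\,\psi^{-N-1}\big\langle A_0,\cS[\chi_2\,dy^i]_\epsilon\big\rangle,\qquad z_i=(L+P)^{-1}F_i .
\end{gather*}

\begin{claim}\label{cl3}
The functionals $J_i$ and the functions $F_i$ and $z_i$ are uniformly bounded, and $\|T'w-\sum_iJ_i(w)z_i\|_\infty\lesssim\epsilon\|w\|_\infty$.
\end{claim}

\begin{proof}
The bounds follow from Claim~\ref{cl2} and \eqref{eqMultipole}. We have
\[
\psi^{N-1}w\,d\tau=[U^{N-1}w(\epsilon\,\cdot)\,d\theta_\epsilon]_\epsilon+h\psi^{N-1}w\,d\tau_0 .
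\]
The components of $U^{N-1}w(\epsilon\,\cdot)\,d\theta_\epsilon-\sum_iJ_i(w)\chi_2\,dy^i$ have integral zero. By \eqref{eqMultipole} with $j=1$,
\[
\Big|\cS(\psi^{N-1}w\,d\tau)-\sum_iJ_i(w)\,\cS[\chi_2\,dy^i]_\epsilon\Big|\lesssim\big(\epsilon r_\epsilon^{-n}+h\big)\|w\|_\infty .
\]
Multiply by $\psi^{-N-1}|A_0|\lesssim r_\epsilon^{n+1}$ and apply $(L+P)^{-1}$.
\end{proof}

\begin{claim}\label{cl4}
There are numbers $b_1,\dots,b_n$, independent of $\Lambda$ and with $b_1>0$, such that $J_i(z_k)\to\Lambda\,\delta_{i1}b_k$.
\end{claim}

\begin{proof}
Write $P=P_{\rm out}+P_{\rm in}$ with $P_{\rm out}=(N+1)/\psi$. By Claim~\ref{cl1} and the bound $\tau^2\lesssim\epsilon^3$, we have $0\le P_{\rm in}\lesssim\epsilon^2r_\epsilon^{-4}$, and
\[
\epsilon^2P_{\rm in}(\epsilon y)\to a(N+1)\,n(n-2)\,\xi^{-2}
\]
locally uniformly. Decompose
\[
z_k=\bar z_k-L^{-1}(P_{\rm in}z_k),\qquad \bar z_k=L^{-1}(F_k-P_{\rm out}z_k).
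\]
Since $\epsilon^2r_\epsilon^{-4}\le\epsilon^{1/2}r_\epsilon^{-5/2}$ and $2<\frac52<n$, the Green function bound gives
\begin{equation}\label{eqInner}
|z_k-\bar z_k|\lesssim(\epsilon/r_\epsilon)^{1/2}.
\end{equation}
The functions $\bar z_k$ are bounded in $C^1$. Along a subsequence they converge uniformly to some $z_k^0$, and $z_k\to z_k^0$ away from $x_0$ by \eqref{eqInner}. Dominated convergence gives
\[
\Big(L+\frac{N+1}{\psi_0}\Big)z_k^0=2N\kappa^2\lambda\,\psi_0^{-N-1}\langle E_0^1,E_0^k\rangle .
\]
This equation determines $z_k^0$, so the whole sequence converges. It does not involve $\Lambda$. Set $b_k=z_k^0(x_0)$. For $k=1$ the right side is non-negative and not identically zero, so $b_1>0$.

The functions $z_k(\epsilon y)$ are bounded. By elliptic estimates they are precompact in $C^0_{\rm loc}(\bR^n)$, and any limit solves the differential equation in \eqref{eqZeta}. By \eqref{eqInner}, such a limit tends to $b_k$ at infinity, so it equals $b_k\zeta$. As $\theta_\epsilon\to\Lambda\theta$, the claim follows from Lemma~\ref{lmTheta}.
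\end{proof}

\begin{proof}[Proof of Proposition~\ref{propModel}]
Take $\Lambda=2/b_1$, and let $\mathcal Rw=\sum_iJ_i(w)z_i$. By Claim~\ref{cl4},
\[
\det\big(\delta_{ik}-J_i(z_k)\big)\to1-\Lambda b_1=-1 .
\]
So for small $\epsilon$, the operator $I-\mathcal R$ has a uniformly bounded inverse and has degree $-1$ on the unit ball. By Claim~\ref{cl3}, the segment joining $I-\mathcal R$ to $I-T'$ consists of invertible operators. Hence $\psi$ is a non-degenerate fixed point of index $-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
For $k\ge1$, let $\mathcal U_k$ be the interior of the set of $\tau\in\cT_q$ with the following property: there is a smooth TT-tensor $\sigma\not\equiv0$ with $\|\sigma\|_s\,\omega(\sigma)^{(1-1/k)\gamma}<1/k$ for which \eqref{system} has two solutions of volume less than $1/k$. Since $\omega\ge1$, every $\tau\in\bigcap_k\mathcal U_k$ satisfies the conclusion of the theorem. By Baire's theorem, it suffices to show that each $\mathcal U_k$ is dense.

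Smooth functions that are constant near some point are dense in $\cT_q$, because a smooth function can be flattened near a critical point by a $C^1$-small change. Let $\tau_0$ be such a function and let $D\ge1$. Apply Proposition~\ref{propModel} with $h=D\epsilon^{2+n/q}$, and rescale as in \cite{GN}:
\[
\widehat\tau=h^{-1}\tau,\qquad\widehat\psi=h^{\frac{n-2}2}\psi,\qquad\widehat\rho=h^{2(n-1)}\rho .
\]
Multiplication by $h^{(n-2)/2}$ conjugates $T_{\tau,0,\rho}$ to $T_{\widehat\tau,0,\widehat\rho}$. So $\widehat\psi$ is an isolated fixed point of the latter map, of index $-1$. We have
\[
\widehat\tau-\tau_0=D^{-1}\epsilon^{1-n/q}\theta_\epsilon(x/\epsilon),\qquad
\|\widehat\tau-\tau_0\|_{\cT_q}\le C/D,
\]
with $C$ independent of $D$ and $\epsilon$. It is therefore enough to prove that, for fixed $D$, we have $\widehat\tau\in\mathcal U_k$ when $\epsilon$ is small.

Choose $V\in(0,1/k]$ such that $V\le V_0/2$ for all mean curvatures within distance $C+1$ of $\tau_0$. By Proposition~\ref{propModel},
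\[
\|\widehat\psi\|_N^N\lesssim(h/\epsilon)^n\to0,\qquad
\big\|\widehat\rho^{\,1/2}\big\|_t\approx h^{n-1}\epsilon^{1-2n+n/t}\quad\text{for }t\in\{2,s\}.
\]
Let $\sigma_j$ be the tensors given by Lemma~\ref{lmOsc} for $\widehat\rho$. For large $j$,
\[
\|\sigma_j\|_s\lesssim D^{n-1}\epsilon^{n\beta},\qquad
\omega(\sigma_j)\lesssim\epsilon^{-n(\frac12-\frac1s)} .
\]
Hence $\|\sigma_j\|_s\,\omega(\sigma_j)^{(1-1/k)\gamma}\lesssim D^{n-1}\epsilon^{n\beta/k}$. Since $\beta>0$, we can fix $\epsilon$ so small that $\|\widehat\psi\|_N^N<V$ and, for large $j$,
\[
\|\sigma_j\|_s\,\omega(\sigma_j)^{(1-1/k)\gamma}<1/k,\qquad 0<\|\sigma_j\|_2\le c_gV^\kappa .
\]

Let $\mathcal B\subset C^0(M)$ be a small ball around $\widehat\psi$, whose closure lies in $\{\|u\|_N^N<V\}$ and contains no other fixed point of $T_{\widehat\tau,0,\widehat\rho}$. By Lemma~\ref{lmStable}, $I-T_{\widehat\tau,\sigma_j,0}$ has degree $-1$ on $\mathcal B$ for large $j$. Fix such a $j$. By the same lemma, $I-T_{\tau',\sigma_j,0}$ has degree $-1$ on $\mathcal B$ for all $\tau'$ close to $\widehat\tau$. On the other hand, by Proposition~\ref{propDegree}, this map has degree $1$ on a set $\mathcal O_{V,R}$ containing $\overline{\mathcal B}$. So there is one solution in $\mathcal B$ and another in $\mathcal O_{V,R}\setminus\overline{\mathcal B}$. Both have volume less than $1/k$, and thus $\widehat\tau\in\mathcal U_k$.
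\end{proof}

\begin{remark}
We end with two comments on what remains open.
\begin{enumerate}
\item The threshold $V_*$ is optimal in the following sense. Suppose that, for $\sigma\equiv0$, the map $T$ has a positive isolated fixed point of non-zero index and of volume less than $V$. By \eqref{eqLinfty}, it persists for all $\sigma$ small in $L^{2p}$. Proposition~\ref{propDegree} provides a different solution of small volume, so uniqueness fails under the bound $V$. We do not know whether uniqueness fails for every $V>V_*$ without such a non-degeneracy assumption.
\item The mean curvatures in Theorem~\ref{thmB} are generic in $\cT_q$, and we do not claim that they are smooth. For smooth $g$ and $\tau$, Theorem~\ref{thmA} gives uniqueness as soon as $\|\sigma\|_n$ is small. Whether smallness in $L^2$ is then enough is not decided here.
\end{enumerate}
\end{remark}

\end{document}
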